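\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HM}{{\sc Hypergraph $k$-ECSM}}
\newcommand{\HS}{{\sc Hypergraph $k$-ECSS}}
\newcommand{\lp}{\mathsf{lp}}

\title{Nearly optimal rounding for $k$-edge-connectivity in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\HM} problem we must buy a cheapest multiset of hyperedges that crosses every cut at least $k$ times.
In {\HS} each hyperedge can be bought only once.
For graphs, the Cut-LP can be rounded within ratio $1+O(1/k)$ in the first problem,
and at no extra cost with a constant loss in connectivity in the second.
For hyperedges of size $3$, no ratio was known that tends to $1$ as $k$ grows, regardless of the number $n$ of nodes.

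For hyperedges of size at most $r$ we obtain ratio $1+O(r^2\log k/k)$ for {\HM}
and a bicriteria approximation $(1,k-O(r^2\log n))$ for {\HS}, both relative to the Cut-LP.
We also show that neither guarantee for graphs extends to $r=3$:
the integrality gap of the first problem is $1+\Omega(\sqrt{\log k}/k)$,
and in the second a solution of LP cost may have to lose $\Omega(\log n)$ in connectivity.
Our algorithms allow capacities, and so they apply to capacitated network design in graphs as well.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

A {\bf cut} of a hypergraph $G=(V,E)$ is a set $\emptyset\ne S\subsetneq V$.
A set $e\subseteq V$ {\bf crosses} $S$ if it meets both $S$ and $V\setminus S$.
The hypergraph is {\bf $k$-edge-connected} if every cut is crossed by at least $k$ hyperedges.
We write $n=|V|$, and $r$ for the {\bf rank} of $G$, the largest size of a hyperedge.
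Our main problem is this one.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc $k$-Edge-Connected Spanning Multi-subhypergraph} ({\HM})\\
{\em Input:} \ A hypergraph $G=(V,E)$ with costs $c_e\ge 0$, and a requirement $k\ge 2$.\\
{\em Output:} A cheapest multiset of hyperedges that forms a $k$-edge-connected hypergraph on $V$.
\end{minipage}}\end{center}

For $r=2$, Pritchard \cite{P} conjectured that ratio $1+O(1/k)$ is achievable.
Hershkowitz, Klein, and Zenklusen \cite{HKZ} proved this by rounding the standard Cut-LP.
For $r\ge 3$ we know of no earlier ratio that is independent of $n$ and tends to $1$.
We show that the conjectured ratio holds for every fixed rank, up to a logarithmic factor in the error term.

\begin{theorem}\label{t:multi}
{\HM} has a deterministic polynomial time algorithm with ratio $1+O(r^2\log k/k)$ relative to the Cut-LP.
\end{theorem}

Let {\HS} be the version in which each hyperedge is bought at most once.
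A bicriteria $(1,k-p)$-approximation returns a $(k-p)$-edge-connected solution whose cost is at most the Cut-LP value.
For graphs $p=10$ is achieved in \cite{HKZ}.
Kumar and Swamy \cite{KS} achieve $p=2$ for even $k$ and $p=3$ for odd $k$,
and they ask whether more general network design problems have similar additive guarantees.
For hypergraphs we prove the following.

\begin{theorem}\label{t:simple}
{\HS} has a deterministic polynomial time bicriteria $(1,k-O(r^2\log n))$-approximation.
\end{theorem}

We prove both theorems when hyperedges have arbitrary capacities in $(0,1]$ and every cut needs total capacity $k$.
Taking $r=2$ and scaling gives a result for graphs.

\begin{corollary}
Consider graphs with edge capacities at most $U$, in which every cut needs capacity $k\ge 2U$.
If copies of an edge may be bought, then ratio $1+O((U/k)\log(k/U))$ is achievable.
Without copies there is a bicriteria $(1,k-O(U\log n))$-approximation.
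\end{corollary}

Logarithmic terms appear as soon as hyperedges of size $3$ are allowed.

\begin{theorem}\label{t:lower}
The following holds for rank $3$ and unit capacities.
\begin{enumerate}
\item[(i)] For infinitely many $n$ and all $k\ge n$, some {\HS} instance on $n$ nodes has the property that
every subhypergraph of cost at most the Cut-LP value has edge-connectivity $k-\Omega(\log n)$.
\item[(ii)] For all large $k$, the Cut-LP of {\HM} has integrality gap $1+\Omega(\sqrt{\log k}/k)$.
\end{enumerate}
\end{theorem}

Thus for every fixed $r\ge 3$ the worst-case additive loss at LP cost is $\Theta(\log n)$,
and the LP-relative form of Pritchard's conjecture is false.
Two questions remain open.
The error terms in Theorems \ref{t:multi} and \ref{t:lower}(ii) differ by a factor of $\sqrt{\log k}$,
and we do not know whether $\log n$ can be replaced by $\log k$ in Theorem~\ref{t:simple}.
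Our lower bounds concern the Cut-LP and are not hardness results.

The algorithms for graphs rest on a counting argument that needs every edge to have exactly two ends.
We keep one of their tools, virtual capacity that is added so that tight cuts can still be uncrossed.
It was introduced as ghost values in \cite{HKZ}, and we mostly use it in the form of ghost edges, as in \cite{NC}.
The counting argument is replaced by three steps.
\begin{itemize}
\item
Ghost capacity $O(r)$ on a tree lets us slide the nodes of all fractional hyperedges to a few centers.
An extreme point then has half as many fractional variables.
\item
Repeating this step $\log n$ times would pile up ghost capacity $\Theta(r\log n)$.
For Theorem~\ref{t:multi} we instead go from expensive hyperedges to cheap ones,
and reuse the same capacity on finer and finer trees.
\item
Refining the tree pays for all cuts except those that cross the refined part once, on its main path.
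For these cuts the rounding error is known exactly, and we steer it against the error of earlier steps.
\end{itemize}

Let us review what was known.
Survivable network design in hypergraphs was introduced by Zhao, Nagamochi, and Ibaraki \cite{ZNI}.
It has an $r$-approximation via element connectivity, see \cite{CR}, which extends the ratio $2$ of Jain \cite{J} for graphs.
For {\HM}, buying $k$ copies of a greedy connected spanning subhypergraph gives ratio $O(\log r)$, by the analysis of Wolsey \cite{W}.
Independent randomized rounding, analyzed with the cut counting bound of \cite{KK},
loses $O(\sqrt{k(r+\log n)})$ in connectivity, which says nothing when $k=o(\log n)$.
For graphs, the first ratio that tends to $1$ for all costs and all $n$ was $1+O(1/\sqrt k)$ \cite{KKOZ}.
Loss $p=1$ is conjectured for graphs and was recently proved for $k=3$ \cite{FKK}.
Capacitated network design, with and without copies, is studied in \cite{CCKK}.

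We also borrow from discrepancy theory.
Rounding one binary digit at a time goes back to \cite{LSV},
and our sliding step adapts the way Bohus \cite{B} groups the elements of a permutation into intervals.
Theorem~\ref{t:lower} uses the three permutations of Newman, Neiman, and Nikolov \cite{NNN},
which were applied to bin packing in \cite{EPR,NNN}.
Part (ii) needs a lower bound on their average absolute prefix sum.
The closest earlier bound is that of Franks \cite{F} on the root-mean-square discrepancy of six permutations.

Section~\ref{s:algo} derives Theorem~\ref{t:multi} from a lemma that rounds one binary digit.
Section~\ref{s:tree} develops two rounding steps on a single tree, and Section~\ref{s:main} combines them to prove the lemma.
Theorems \ref{t:simple} and \ref{t:lower} are proved in Sections \ref{s:simple} and \ref{s:lower}.

%%%%%%%%%%%%%%%%%%%%
\section{The Algorithm}\label{s:algo}
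%%%%%%%%%%%%%%%%%%%%

For $e\subseteq V$ let $\chi_e(S)=1$ if $e$ crosses $S$, and $\chi_e(S)=0$ otherwise.
This function is symmetric and submodular.
For a formal combination $w=\sum_e w_e\,e$ of subsets of $V$ let $w(S)=\sum_e w_e\chi_e(S)$.
We call $w$ a {\bf weighting} if all $w_e\ge 0$, and a weighting is {\bf feasible} if $w(S)\ge k$ for every cut $S$.
The sets of a weighting need not belong to $E$.
In particular, any pair $uv$ of nodes can be used as a {\bf ghost edge}.
A multigraph $Q$ is identified with the weighting that counts its edges, so $Q(S)$ is the number of its edges that cross $S$.

Let $\mu_e\in(0,1]$ be the capacity of $e\in E$, and let $c_e$ be its cost per unit of capacity.
The Cut-LP of {\HM} is
\[
\lp=\min\{c^Tx:\ x\in\mathbb{R}^E,\ x\ge 0,\ x(S)\ge k\text{ for every cut }S\},
\]
and we need a feasible $x$ in which every $x_e$ is a multiple of $\mu_e$.
For {\HS} the LP also has the constraints $x_e\le\mu_e$, and we need $x_e\in\{0,\mu_e\}$.
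All our LPs can be separated by submodular function minimization,
so optimal extreme points can be found in polynomial time \cite{GLS}.
We use the following consequence of the Nash-Williams--Tutte theorem, see \cite{S}.
\begin{quote}
$(*)$ \ If every cut of a graph with capacities $g$ has capacity at least $\kappa$,
then $2g/\kappa$ dominates a convex combination of spanning trees, and one can be found in polynomial time.
\end{quote}

For Theorem~\ref{t:multi} we may assume that all costs are positive,
since a free hyperedge can be bought many times and contracted.
Let $d(u,v)$ be the least cost of a path of hyperedges from $u$ to $v$.
Let $T$ be a minimum spanning tree of the metric $d$, and let $M=d(T)$.
A ghost edge $uv$ can be replaced by a shortest $uv$-path without decreasing any cut.
Likewise any hyperedge can be replaced by $T$, so deleting the hyperedges with $c_e>M$ changes neither $\lp$ nor $d$.
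From now on $c_e\le M$ for all $e$.

Take an optimal LP solution $x$, and replace each $e$ by a cycle on its nodes with weight $x_e/2$ per edge.
This gives a feasible graph of $d$-cost at most $r\cdot\lp/2$. By $(*)$,
\begin{equation}\label{e:M}
M\le (r/k)\cdot\lp .
\end{equation}

Suppose that $F$ is a multiset of subsets of $V$, called {\bf items},
and that each item has an {\bf amplitude} $a_e\in(1/2,1]$.
A weighting $w$ {\bf contains} $F$ if $w-\sum_{e\in F}a_e\,e$ is a weighting.
For $\sigma\in[-1,1]^F$ we write $\sigma a=\sum_{e\in F}\sigma_ea_e\,e$.
An entry $\sigma_e$ is {\bf fractional} if $|\sigma_e|<1$.
The following lemma, proved in Section~\ref{s:main}, holds for any value of the requirement $k$.

\begin{lemma}\label{l:main}
Let $w$ be a feasible weighting that contains $F\subseteq E$, and let $K\ge 30$ be an integer.
In polynomial time we can find $\sigma\in\{-1,1\}^F$ and a multiset $H$ of ghost edges such that $w+\sigma a+H$ is feasible,
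\[
\sum_{e\in F}\sigma_ea_ec_e\le \frac4K\,c(F),\qquad\text{and}\qquad d(H)\le O(r\log K)\cdot M+O(r/K)\cdot c(F).
\]
\end{lemma}

Let $q_e(i)$ be the largest number among $\mu_e,\mu_e/2,\mu_e/4,\ldots$ that is at most $2^{-i}$. Thus $q_e(0)=\mu_e$.

\medskip
\begin{algorithm}[H]
\caption{A $(1+O(r^2\log k/k))$-approximation}\label{alg}
compute an optimal Cut-LP solution $x$ and let $L\gets\lceil\log_2|E|\rceil$\;
round every $x_e$ up to a multiple of $q_e(L)$\;
\For{$i=L,L-1,\ldots,1$}{
$F\gets\{e:x_e\text{ is not a multiple of }q_e(i-1)\}$, with amplitudes $a_e=2^iq_e(i)$\;
get $\sigma,H$ from Lemma~\ref{l:main} for $w=2^ix$, requirement $2^ik$, and $K=30\cdot2^i\lceil k\rceil$\;
$x_e\gets x_e+\sigma_eq_e(i)$ for all $e\in F$\;
\ForEach{ghost edge $uv\in H$ and hyperedge $e$ on a shortest $uv$-path}{
add to $x_e$ the least multiple of $q_e(i-1)$ that is at least $2^{-i}$\;}
}
\Return{$x$}
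\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{t:multi}]
If $k<r$, we buy capacity $k$ along the shortest path of each edge of $T$.
This costs at most $(k+1)M\le 2r\cdot\lp$, which is within the claimed ratio. So let $k\ge r$ and run Algorithm~\ref{alg}.

When iteration $i$ starts, $x$ is feasible and every $x_e$ is a multiple of $q_e(i)$.
If $e\in F$, then $q_e(i-1)=2q_e(i)>2^{-i}$ and $x_e$ is an odd multiple of $q_e(i)$.
Hence Lemma~\ref{l:main} applies, and the invariant holds with $i-1$ after the iteration.
In particular, the output is a solution.

The initial rounding costs at most $2^{-L}|E|M\le M$.
In iteration $i$ a ghost edge $uv$ costs at most $3\cdot2^{-i}d(u,v)$, and $2^{-i}c(F)\le 2c^Tx$.
So this iteration increases $c^Tx$ by at most
\[
O\big(r(i+\log k)2^{-i}\big)\cdot M+O\big(r2^{-i}/k\big)\cdot c^Tx .
\]
The final cost is therefore at most $(1+O(r/k))(\lp+O(r\log k)M)$, and (\ref{e:M}) gives the theorem.
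\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Rounding along a ghost tree}\label{s:tree}
%%%%%%%%%%%%%%%%%%%%

We start with the uncrossing argument of \cite{J}, in a form that counts only the nodes touched by the variables.

\begin{lemma}\label{l:rank}
Let $\emptyset\ne Z\subseteq V$.
For each $e$ in an index set $F$, let $y_e>0$ and let $\varphi_e$ be a convex combination of functions $\chi_X$ with $X\subseteq Z$.
Let $w$ be a weighting such that $w(S)+\sum_ey_e\varphi_e(S)\ge k$ for every cut $S$, and call $S$ tight if equality holds.
Then the vectors $\varphi(S)=(\varphi_e(S))_{e\in F}$ of the tight cuts span a space of dimension at most $2|Z|$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider cuts that avoid a fixed node of $Z$.
Two sets overlap if they intersect and neither contains the other.
If tight cuts $A,B$ overlap, then by submodularity $A\cap B$ and $A\cup B$ are tight, and since all $y_e>0$,
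\[
\varphi(A)+\varphi(B)=\varphi(A\cap B)+\varphi(A\cup B).
\]
Let $\mathcal L$ be a maximal laminar family of tight cuts.
Suppose that some tight $A$ has $\varphi(A)$ outside the span of $\varphi(\mathcal L)$,
and choose such $A$ that overlaps the fewest members of $\mathcal L$.
By maximality, $A$ overlaps some $B\in\mathcal L$.
Both $A\cap B$ and $A\cup B$ overlap fewer members of $\mathcal L$ than $A$ does, so their vectors are in the span.
This contradicts the identity above.
Finally, $\varphi(S)$ depends only on $S\cap Z$, and the sets $S\cap Z$ with $S\in\mathcal L$ form a laminar family on $Z$.
Such a family has at most $2|Z|$ members.
\end{proof}

We will round two solutions $w^+,w^-$ at once and in opposite directions, so that their changes in cost cancel.
A statement with $\pm$ is meant to hold for both signs.
For the rest of this section fix an integer $t\ge1$ and let $A=96rt$.
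For an edge $f$ of a rooted tree $Q$, let $S_f$ be the set of nodes of $Q$ below $f$.

\begin{lemma}\label{l:basic}
Let $Q$ be a tree with $V(Q)\subseteq V$, let all items of $F$ be subsets of $V(Q)$,
and let $w^\pm$ be feasible weightings that contain $F$.
In polynomial time we can find $\sigma\in[-1,1]^F$ with at most $|F|/2^t$ fractional entries, such that
\begin{enumerate}
\item[(i)] $w^\pm\pm\sigma a+A\cdot Q$ is feasible, and
\item[(ii)] $|(\sigma a)(S_f)|\le A$ for all $f\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$, starting from $\sigma=0$ for $t=0$.
Let $\sigma$ be the vector for $t-1$, let $F'$ be its set of fractional items, and let $m=|F'|$ and $C=24r$.
We may add $4C$ further copies of $Q$.
If $m<24$, set the entries of $F'$ to $1$.
This changes $(\sigma a)(S)$ by less than $48\le 4C$, and only if $Q(S)\ge1$, so we are done.

Let $m\ge24$. Every item of $F'$ puts a token on each of its nodes.
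Scan $Q$ from the leaves up.
A node that holds at least $C$ tokens keeps them and becomes a {\bf center}.
The root is also a center, and any other node passes its tokens to its parent.
The set $Z$ of centers has size at most $m/24+1$, and fewer than $C$ tokens travel along any edge.
Let $e'\subseteq Z$ be the set of final positions of the tokens of $e$.
If $\chi_e(S)\ne\chi_{e'}(S)$, then some token of $e$ traveled along an edge that crosses $S$. Hence
\begin{equation}\label{e:move}
\sum_{e\in F'}|\chi_e(S)-\chi_{e'}(S)|\le C\cdot Q(S)\qquad\text{for every cut }S.
\end{equation}

Write the two feasible weightings given by (i) for $t-1$ as $\hat w^\pm+\sum_{e\in F'}(1\pm\sigma_e)a_e\,e$.
Then $\hat w^\pm$ are weightings.
Consider the polytope of vectors $\tau\in[-1,1]^{F'}$ such that
\[
\hat w^\pm+2C\cdot Q+\sum_{e\in F'}(1\pm\tau_e)a_e\,e'\ \text{ is feasible},\qquad
\sum_{e\in F'}(\tau_e-\sigma_e)a_e\chi_{e'}(S_f)=0\ \text{ for all }f\in Q .
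\]
By (\ref{e:move}) it contains the restriction of $\sigma$ to $F'$. Let $\tau$ be an extreme point.
On the fractional coordinates of $\tau$, the tight cut constraints of each sign have rank at most $2|Z|$, by Lemma~\ref{l:rank}.
The equations also have rank at most $2|Z|$, since the sets $S_f\cap Z$ form a laminar family.
So $\tau$ has at most $6|Z|\le m/4+6\le m/2$ fractional entries.

Replace $\sigma$ by $\tau$ on $F'$.
By (\ref{e:move}), another $2C$ copies of $Q$ suffice to return from the sets $e'$ to the sets $e$, which gives (i).
By the equations and (\ref{e:move}), each $(\sigma a)(S_f)$ changes by at most $2C$, which gives (ii).
\end{proof}

The next lemma rounds without adding a new layer of ghost capacity. It only replaces a ghost edge by a tree.
A ghost edge has {\bf offset} $h$ if its weight is $33A+h$ in the first solution and $33A-h$ in the second.
We will always have $|h|\le5A$, so these weights lie in $[28A,38A]$.

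\begin{lemma}\label{l:refine}
Let $Q$ and $F$ be as in Lemma~\ref{l:basic}, let $u,v\in V(Q)$ (possibly $u=v$), and let $|h|\le5A$.
Let $w^\pm$ be weightings that contain $F$, such that $w^\pm+(33A\pm h)\,uv$ is feasible.
In polynomial time we can find $\sigma\in[-1,1]^F$ with at most $|F|/2^t$ fractional entries,
and offsets $h_f\in[-5A,5A]$, such that
\begin{equation}\label{e:new}
w^\pm\pm\sigma a+\sum_{f\in Q}(33A\pm h_f)\,f\quad\text{is feasible.}
\end{equation}
\end{lemma}
\begin{proof}
By exchanging the two solutions we may assume that $h\ge0$.
Let $P$ be the $uv$-path of $Q$, and say that an item $e$ covers an edge $f$ if $\chi_e(S_f)=1$.
The edges covered by $e$ form the minimal subtree that spans $e$, so within $P$ they form a subpath.

We select a set $R\subseteq F$ in $2A$ rounds.
In each round, take the edges of $P$ that are covered by unselected items,
and select an inclusion-minimal set of unselected items that covers them.
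A minimal cover by subpaths covers each edge at most twice.
So an edge of $P$ is covered by at most $4A$ items of $R$,
and if it is covered by an item of $F\setminus R$, then it is covered by at least $2A$ items of $R$.
An item of $R$ that covers an edge $f\notin P$ also covers an edge of $P$ at the node of $P$ nearest to $f$.
Thus every edge of $Q$ is covered by at most $8A$ items of $R$, and at most $8A\cdot Q(S)$ items of $R$ cross any cut $S$.

Define $\sigma$ on $F\setminus R$ by applying Lemma~\ref{l:basic} to $w^\pm+(33A\pm h)\,uv$, and let $\sigma_e=1$ on $R$. Then
\begin{equation}\label{e:rough}
w^\pm(S)\pm(\sigma a)(S)\ge k-9A\cdot Q(S)-38A\cdot\chi_{uv}(S)\qquad\text{for every cut }S.
\end{equation}
For $f\in P$ let $p_f=(\sigma a)(S_f)$.
The items of $R$ contribute between $0$ and $4A$ to $p_f$.
The other items contribute at most $A$ in absolute value, and if any of them covers $f$, then $R$ contributes at least $A$.
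Hence $0\le p_f\le5A$.
Set $h_f=h-p_f$ for $f\in P$, and $h_f=0$ for the other edges. Then $|h_f|\le5A$.

Suppose that $S$ is crossed by exactly one edge $f$ of $Q$, and that $f\in P$.
Then $(\sigma a)(S)=p_f$ and $\chi_{uv}(S)=1$, so the value of $S$ in (\ref{e:new}) is
\[
w^\pm(S)\pm p_f+33A\pm h_f=w^\pm(S)+33A\pm h\ge k .
\]
Every other cut has $Q(S)\ge2\chi_{uv}(S)$.
The edges of $Q$ contribute at least $28A\cdot Q(S)$ to it,
so by (\ref{e:rough}) its value is at least $k+19A\cdot Q(S)-38A\cdot\chi_{uv}(S)\ge k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{A hierarchy of ghost trees (Lemma~\ref{l:main})}\label{s:main}
%%%%%%%%%%%%%%%%%%%%

Split $F$ into three parts by the value of $\lceil\log_Kc_e\rceil$ modulo $3$.
The parts can be rounded one after another, so we may assume that there is only one.
Then there are thresholds $\theta_1<\cdots<\theta_J$ with $\theta_{j+1}=K^3\theta_j$,
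where $J$ is the first index with $\theta_J\ge M$, such that $F$ is the union of the classes
\[
F_j=\{e\in F:\ \theta_j/K<c_e\le\theta_j\}.
\]
The number $J$ is polynomial in the input size.

We construct trees $T=T_1,T_2,\ldots,T_J$ on subsets of $V$.
Their edges have lengths $\ell(f)\ge d(f)$, with $\ell=d$ on $T$.
At level $j$, call an edge of $T$ {\bf long} if its length exceeds $\theta_j$. We maintain two properties.
\begin{enumerate}
\item[(a)] $T_j$ contains all long edges, and its other edges have length at most $\theta_j$.
\item[(b)] Every node of $V$ is within distance $\rho_j=400\,\theta_j/K^2$ of a node of $T_j$. Note that $\rho_j\le\theta_j/2$.
\end{enumerate}
For $e\in F_j$, let $\bar e$ be obtained by moving each node of $e$ to a nearest node of $T_j$.
Any two nodes of $\bar e$ are at distance at most $2\theta_j$.

The tree $T_{j+1}$ is obtained from $T_j$ by deleting leaves and compressing paths, as in tree contraction \cite{MR}.
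Items on compressed paths will be rounded by Lemma~\ref{l:refine}.
The other items will be rounded by Lemma~\ref{l:basic}, and the deleted leaves will pay for this.
To get enough leaves we use a weak version of a bound of Kleitman and West \cite{KW}.

\begin{lemma}\label{l:leaves}
In a connected graph with $s$ nodes of degree at least $3$,
a spanning tree with at least $s/7$ leaves can be found in polynomial time.
\end{lemma}
\begin{proof}
Take a maximal family of node-disjoint copies of $K_{1,3}$.
Every node of degree at least $3$ outside them has a neighbor in one of them, and we attach it there as a leaf.
Define the excess of a forest as $\sum_v\max\{\deg(v)-2,0\}$.
For a tree with an edge, it equals the number of leaves minus $2$.
So a component of our forest with $p$ nodes has excess at least $\max\{1,p-6\}\ge p/7$.
Extending the forest to a spanning tree does not decrease the excess.
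\end{proof}

\paragraph{Pieces.}
Fix $j<J$ and write $\theta=\theta_j$.
The components of $T_j$ without its long edges are called {\bf zones}.
Say that two nodes of $V$ are equivalent if they are joined by a sequence of steps of distance at most $\theta$.
Since $T$ is a minimum spanning tree, the equivalence classes are the components of $T$ without its long edges.
By (a), each zone lies in one class, each class meets $T_j$, and there are as many zones as classes.
So each class contains exactly one zone. Consequently, each $\bar e$ with $e\in F_j$ lies in a single zone.

A zone of length less than $32\theta$ is a single {\bf piece}.
Any other zone is partitioned into edge-disjoint subtrees of length between $32\theta$ and $96\theta$, which are its pieces.
To do so, repeatedly take a deepest node whose subtree has length at least $32\theta$,
and cut off branches at this node of total length between $32\theta$ and $64\theta$.
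Add the final remainder to the last piece.

The {\bf anchors} are the ends of the long edges, or one arbitrary node of $T_j$ if there is no long edge.
For each anchor choose one piece that contains it, and call this piece {\bf anchored}.
Every zone has an anchored piece. Let $n_j$ be the number of anchors.

Within a zone, let $\Gamma$ be the graph on the pieces in which two pieces are adjacent
if they have nodes at distance at most $2\theta$.
Let $\Gamma_0$ be a spanning tree of $\Gamma$ in which adjacent pieces share a node.
A piece is {\bf flat} if it has degree $2$ in both $\Gamma$ and $\Gamma_0$.
A non-flat piece is a leaf of $\Gamma_0$ or has degree at least $3$ in $\Gamma$; a single piece counts as a leaf.
Let $\Gamma_1$ be whichever of $\Gamma_0$ and the tree of Lemma~\ref{l:leaves} has more leaves.
If $\lambda_j$ is the total number of leaves of the trees $\Gamma_1$ of all zones,
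then at most $8\lambda_j$ pieces are non-flat.

A piece is {\bf special} if it is non-flat, anchored, or a leaf of $\Gamma_1$.
There are at most $9\lambda_j+n_j$ special pieces.
The remaining pieces form paths in $\Gamma_0$, called {\bf runs}.
Suppressing the runs turns $\Gamma_0$ into a tree on the special pieces, so there are fewer runs than special pieces.

\paragraph{Assigning the items.}
Let $e\in F_j$. The pieces that meet $\bar e$ are pairwise adjacent in $\Gamma$.
Call $e$ {\bf rough} if one of them is special.
Take all special pieces and their neighbors in $\Gamma$, at most $3(9\lambda_j+n_j)$ pieces in total.
Join them by edges of length at most $2\theta$ along a spanning forest of the subgraph of $\Gamma$ that they induce.
Let $Q_j$ be a spanning forest of the resulting graph.
For every rough $e$, the set $\bar e$ lies in one component of $Q_j$, and
\begin{equation}\label{e:Q}
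\ell(Q_j)\le 294\,\theta_j(9\lambda_j+n_j).
\end{equation}

If $e$ is not rough, then $\bar e$ meets only one piece, or only two consecutive pieces of a run.
For a shift $s\in\{0,\ldots,K-1\}$, cut every run after each piece whose position in the run is $s$ modulo $K$.
The union of the pieces in one resulting segment is a tree, called a {\bf block}.
A non-rough item $e$ is {\bf lost} if $\bar e$ meets two blocks, and otherwise it is assigned to the block that contains $\bar e$.
Each item is lost for at most one shift, so we can choose $s$ such that the lost items cost at most $c(F_j)/K$.
(If $K$ exceeds the number of pieces, take $s=0$.)

As its pieces are flat, a block shares with all other pieces only two nodes $u,v$, possibly equal. We call them its {\bf ends}.

\paragraph{The next tree.}
We obtain $T_{j+1}$ from $T_j$ in four steps.
\begin{enumerate}
\item Delete the non-anchored pieces that are leaves of $\Gamma_1$, keeping the nodes that lie in surviving pieces.
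\item For every edge of $\Gamma_1$ between two node-disjoint surviving pieces,
add a {\bf chord} of length at most $2\theta$ between them.
\item Replace every block by a {\bf shortcut} between its ends, whose length is that of the path between them in the block.
\item Take a spanning tree of the resulting graph.
\end{enumerate}
Every zone is connected after step 2, and the anchors survive.
Both pieces of a chord are non-flat, so there are at most $8\lambda_j$ chords.
Chords and long edges attach to special pieces, so they touch a block only at its ends.
Hence step 3 preserves connectivity.
The long edges are bridges and survive step 4.

A shortcut has length at most $96K\theta\le\theta_{j+1}$, which gives (a).
A node of $T_j$ is within distance $98\theta+96K\theta\le200K\theta$ of a node of $T_{j+1}$.
Since $\rho_j+200K\theta\le400K\theta=\rho_{j+1}$, we get (b).

At the last level we declare all items of $F_J$ rough and let $Q_J=T_J$.

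\begin{lemma}\label{l:length}
The chords of all levels and the forests $Q_1,\ldots,Q_J$ have total length $O(M)$.
\end{lemma}
\begin{proof}
At level $j<J$ we delete at least $\lambda_j-n_j$ pieces, each of length at least $32\theta_j$.
We add chords of total length at most $16\theta_j\lambda_j$. Steps 3 and 4 do not increase the length. Thus
\[
\ell(T_{j+1})\le\ell(T_j)-16\,\theta_j\lambda_j+32\,\theta_jn_j .
\]
The thresholds grow geometrically and $\theta_j<M$ for $j<J$, so
\[
\sum_{j<J}\theta_jn_j\le\sum_{j<J}\theta_j+2\sum_{f\in T}\ \sum_{j:\,\theta_j<d(f)}\theta_j\le 6M .
\]
Summing over the levels gives $\ell(T_J)+16\sum_{j<J}\theta_j\lambda_j\le193M$.
Together with (\ref{e:Q}) this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Let $t=\lceil2\log_2K\rceil$, so $A=O(r\log K)$. Start with $H=\emptyset$ and $\sigma=0$.
For every item $e$, move the weight $a_e$ from $e$ to $\bar e$,
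and add to $H$ a {\bf connector} from each node of $e$ to its image in $\bar e$.
This preserves feasibility.
Take two copies of the resulting solution, and add to them the edges of $T_J$ with offset $0$.

We process the levels $j=J,J-1,\ldots,1$. Both solutions remain feasible.
Besides $H$, after level $j$ their ghost edges are those of $T_j$, with offsets in $[-5A,5A]$.
For $j<J$ we pass from $T_{j+1}$ to $T_j$ as follows.
\begin{itemize}
\item Replace every chord of level $j$ that lies in $T_{j+1}$ by $38A$ copies of it in $H$.
\item For every block, apply Lemma~\ref{l:refine} to the block, its shortcut, and the items assigned to it.
If step 4 discarded the shortcut, first add it with offset $0$.
\item Every other edge of $T_j$ keeps its offset if it lies in $T_{j+1}$, and otherwise is added with offset $0$.
\end{itemize}
Then, also for $j=J$, apply Lemma~\ref{l:basic} to each component of $Q_j$ and its rough items,
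and put the $A$ copies of $Q_j$ into $H$.

After level $1$, replace the edges of $T_1$ by $38A$ copies of $T$ in $H$.
Move the weight $(1\pm\sigma_e)a_e\le2$ of each $\bar e$ back to $e$, and add two more copies of every connector.
Now $w\pm\sigma a+H$ is feasible.
The connectors of an item $e\in F_j$ have total length at most $3r\rho_j\le1200\,rc_e/K$.
By Lemma~\ref{l:length}, the rest of $H$ has length $O(AM)$. This gives the bound on $d(H)$.

Apart from the lost items, at most $|F_j|/K^2$ items of $F_j$ are fractional,
and they cost at most $\theta_j|F_j|/K^2\le c(F_j)/K$.
So all fractional items together cost at most $2c(F)/K$.
Replace $\sigma$ by $-\sigma$ if needed, so that $\sum_e\sigma_ea_ec_e\le0$, and then raise the fractional entries to $1$.
This keeps $w+\sigma a+H$ feasible and adds cost at most $4c(F)/K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:simple}}\label{s:simple}
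%%%%%%%%%%%%%%%%%%%%

Without copies we cannot buy the ghost edges.
Instead we slightly overstate the capacity of the hyperedges that are already chosen,
and move tokens to centers through this extra capacity.
We need the following bound for simultaneous source location, a problem introduced in \cite{AGGMM}.

\begin{lemma}\label{l:source}
Consider a graph with capacities $g$ in which every cut has capacity at least $\kappa$.
Let its nodes have supplies of total $B$, and let $C\ge1$.
In polynomial time we can find a set $Z$ of at most $1+6B/C$ nodes,
and a flow that ships all supplies to $Z$ and puts at most $(16C/\kappa)g_f$ on each edge $f$.
\end{lemma}
\begin{proof}
By $(*)$ we have a distribution over spanning trees that uses each edge $f$ with probability at most $2g_f/\kappa$.
In phase $j=0,1,\ldots$ the remaining supply has total $B_j\le B/4^j$. Let $\gamma=C/2^j$.
We define a flow on each tree and ship the average of these flows.
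If $B_j\le\gamma$, ship everything to one node and stop.

Otherwise, list the supply along an Euler tour of each tree,
and cut the list into consecutive groups with supply between $\gamma$ and $2\gamma$ each.
The supply of a node may be split among groups.
Draw $\lceil2B_j/\gamma\rceil$ nodes independently, in proportion to their remaining supply, and add them to $Z$.
A group contains no drawn node with probability at most $e^{-2}<1/4$.
Every group that contains a drawn node is shipped to it along the tour.
By the method of conditional expectations we can fix the draws so that $B_{j+1}\le B_j/4$.

In phase $j$ a tree edge carries at most $4\gamma$, so the average flow on $f$ is at most $8Cg_f/(2^j\kappa)$.
Unless it is the last one, the phase adds at most $3B_j/\gamma\le3B/(2^jC)$ nodes to $Z$. Summing over $j$ gives both bounds.
\end{proof}

We may assume that $k\ge\alpha r^2\log n$ for a large constant $\alpha$, since otherwise the empty solution will do.
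For $0\le x\le\mu$ let $I=\{e:x_e=\mu_e\}$ and $F=\{e:0<x_e<\mu_e\}$, and let $\mu_I=\sum_{e\in I}\mu_e\,e$.
We maintain $x$ and a number $0\le\eta\le1$ such that
\[
c^Tx\le\lp\qquad\text{and}\qquad x+\eta\,\mu_I\ \text{ is feasible}.
\]
Initially $\eta=0$ and $x$ is an optimal extreme point, so $|F|\le2n$ by Lemma~\ref{l:rank}.

\begin{lemma}\label{l:halve}
If $|F|\ge7$, then in polynomial time we can halve $|F|$ while increasing $\eta$ by $O(r^2/k)$.
\end{lemma}
\begin{proof}
Let $m=|F|$.
Replace each $e\in I$ by a path on its nodes with capacity $\mu_e/r$ per edge.
The resulting graph $g$ satisfies $\mu_I(S)/r\le g(S)\le\mu_I(S)$.
Let $\kappa=k/(8r)$.
Starting from the single part $V$, split a part whenever its induced subgraph has a cut of capacity less than $\kappa$.
If we end with $p$ parts, the edges between parts have total capacity less than $\kappa p$.
Since $\eta\le1$, every cut has $x(S)\ge k/2$. So if $p\ge2$, summing over the parts $W$ gives
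\[
pk/2\le\sum_Wx(W)\le 2r\kappa p+rm=pk/4+rm .
\]
As $k\ge100r$, in all cases $p\le1+m/25$.

Give each node a supply equal to the number of hyperedges of $F$ that contain it.
Apply Lemma~\ref{l:source} with $C=100r$ inside each part.
This gives a set $Z$ of at most $p+6m/100\le1+m/10$ centers.
Decompose the flow into paths.
Let $\pi(v)$ be a random center, distributed as the destination of the supply of $v$, independently for different nodes.
Define $\varphi_e(S)=\mathbb E\,\chi_{\pi(e)}(S)$, which is easy to evaluate by independence.
The values $\chi_{\pi(e)}(S)$ and $\chi_e(S)$ differ only if $S$ separates some $v\in e$ from $\pi(v)$.
Bounding by the flow across $S$, we get
\begin{equation}\label{e:mix}
\sum_{e\in F}|\varphi_e(S)-\chi_e(S)|\le\beta\,g(S)\le\beta\,\mu_I(S),\qquad\text{where }\beta=16C/\kappa=O(r^2/k).
\end{equation}
Let $y$ be an optimal extreme point of the LP
\[
\min\Big\{\sum_{e\in F}c_ey_e:\ 0\le y_e\le\mu_e,\ \ (1+\eta+\beta)\mu_I(S)+\sum_{e\in F}y_e\varphi_e(S)\ge k\text{ for every cut }S\Big\}.
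\]
By (\ref{e:mix}) the restriction of $x$ to $F$ is feasible for this LP, so $y$ costs no more than it.
By Lemma~\ref{l:rank}, at most $2|Z|\le m/2$ entries of $y$ lie strictly between their bounds.
Replace $x$ by $y$ on $F$.
By (\ref{e:mix}) again, $x+(\eta+2\beta)\mu_I$ is feasible, and it stays feasible when $I$ is enlarged.
\end{proof}

After $O(\log n)$ applications we have $|F|\le6$ and $\eta=O(r^2\log n/k)$, and $\eta\le1$ throughout by the choice of $\alpha$.
Return $I$. Its cost is at most $\lp$, and $(1+\eta)\mu_I(S)\ge k-6$ for every cut $S$.
Hence $\mu_I(S)\ge k-6-\eta k=k-O(r^2\log n)$, which proves Theorem~\ref{t:simple}.

%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}
%%%%%%%%%%%%%%%%%%%%

We recall the three permutations of \cite{NNN}.
The elements are the $N=3^m$ words of $\mathbb Z_3^m$.
For $a\in\mathbb Z_3$, order $a$ is the lexicographic order in which the digits are ranked $a,a+1,a+2$.
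For a function $\psi$ on the words, let $P_a(j)$ be its sum over the first $j$ words of order $a$.
Part (i) of the next lemma is from \cite{NNN}, and we include a short proof.
The proof of part (ii) uses the stopping argument behind Burkholder's weak-type inequality \cite{Bu}.

\begin{lemma}\label{l:perm}
Suppose that all values of $\psi$ are odd integers.
\begin{enumerate}
\item[(i)] If the total sum of $\psi$ is positive, then $P_a(j)\ge m/3+1$ for some $a,j$.
\item[(ii)] $\sum_a\sum_{j=1}^N|P_a(j)|\ge N\sqrt m/174$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_b$ be the sum of $\psi$ over the words with first digit $b$, and let $W$ be the total sum. All these sums are odd.
Added over the three orders, the words that precede the words with first digit $b$ contribute $2v_{b-1}+v_{b+1}$.

For (i), let $D$ be the maximum of $\sum_aP_a(j_a)$ over $0\le j_0,j_1,j_2\le N$.
It suffices to show that $D\ge\min\{W,2W\}+m+2$. This holds for $m=0$.
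For $m\ge1$, induction gives for every digit $b$
\[
D\ge2v_{b-1}+v_{b+1}+\min\{v_b,2v_b\}+m+1=W+v_{b-1}+\min\{0,v_b\}+m+1 .
\]
So we need $v_{b-1}+\min\{0,v_b\}\ge\min\{0,W\}+1$ for some $b$.
If two of the three sums are positive, choose $b$ with $v_{b-1},v_b>0$.
Otherwise choose $b$ with $v_b,v_{b+1}<0$; then $v_{b-1}+v_b\ge W+1$.

For (ii), reveal a uniformly random word digit by digit.
Let $W_i$ be the sum of $\psi$ over the words that agree with it in the first $i$ digits.
At step $i$, let $v_0,v_1,v_2$ be the three possible values of $W_i$, and let $R_i$ be the largest minus the smallest of them.
Put $\Delta_i=(v_{b-1}-v_{b+1})/2$, where $b$ is the revealed digit.
Then $X_i=\frac32W_0+\Delta_1+\cdots+\Delta_i$ is a martingale.
The number $R_i$ is known before step $i$, and $|\Delta_i|\le R_i/2$ with equality for at least one of the three digits.
We have $2v_{b-1}+v_{b+1}=\Delta_i+\frac32(W_{i-1}-W_i)$. Summing over $i$ gives
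\[
X_m=\tfrac12\sum_a\big(P_a(j_a-1)+P_a(j_a)\big),
\]
where $j_a$ is the position of the word in order $a$.
So it suffices to prove that $\Lambda=\mathbb E|X_m|$ is at least $\sqrt m/174$.

Since $\Lambda\ge|X_0|$, we may assume $|X_0|<\sqrt m$, and thus $|W_0|\le m$.
From $1\le|W_i|\le|W_{i-1}|/3+R_i$ we get $\sum_iR_i\ge2m/3-|W_0|/3\ge m/3$.
Hence $\sum_iR_i^2\ge m/9$ for every word.
Let $\nu$ be the first $i<m$ with $|X_i|\ge\sqrt m$ or $R_{i+1}\ge\sqrt m$, and let $\nu=m$ if there is none.
Then $|X_\nu|\le\frac32\sqrt m$, and so
\[
\frac m{108}\Pr[\nu=m]\le\mathbb E\sum_{i\le\nu}\frac{R_i^2}{12}\le\mathbb EX_\nu^2\le\tfrac32\sqrt m\;\mathbb E|X_\nu|\le\tfrac32\sqrt m\,\Lambda .
\]
Now condition on a history that stops at $\nu<m$.
The conditional expectation of $|X_{\nu+1}|$ is at least $|X_\nu|$ and at least $R_{\nu+1}/6-|X_\nu|$,
hence at least $\sqrt m/12$.
The same bound follows for $|X_m|$, so $\Pr[\nu<m]\le12\Lambda/\sqrt m$.
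Adding the two probabilities gives $1\le174\Lambda/\sqrt m$.
\end{proof}

Both instances are built on a tree with three legs.
Leg $a$ is a path $y_{a,1},\ldots,y_{a,N+1}$, and the three legs share their last node.
{\bf Link} $(a,j)$ is the pair $y_{a,j}y_{a,j+1}$.
A word with positions $j_0,j_1,j_2$ in the three orders gives a hyperedge $\{y_{0,j_0},y_{1,j_1},y_{2,j_2}\}$, its {\bf triple}.
The cut obtained by removing link $(a,j)$ is crossed by exactly the triples of the first $j$ words of order $a$.

\begin{proof}[Proof of Theorem~\ref{t:lower}(i)]
Here $n=3N+1$.
Give every triple cost $1$, and put $k-\lfloor j/2\rfloor\ge k/2$ parallel edges of cost $0$ on link $(a,j)$.
Assign $1$ to these edges and $1/2$ to the triples.
A cut crossed by just one link $(a,j)$ has value $k-\lfloor j/2\rfloor+j/2\ge k$, and a cut crossed by two links also has value at least $k$.
So $\lp\le N/2$.

Consider a solution of cost at most $N/2$.
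Let $\psi=-1$ on the words whose triples it contains, and $\psi=1$ on the others.
Since $N$ is odd, the total sum is positive.
For $a,j$ as in Lemma~\ref{l:perm}(i), the cut of link $(a,j)$ is crossed by at most
$k-\lfloor j/2\rfloor+(j-P_a(j))/2\le k-m/6$ hyperedges of the solution.
\end{proof}

When copies are allowed, free edges cannot be used in this way.
We replace each link by a chain that charges for deviating from the LP solution in either direction.

\begin{proof}[Proof of Theorem~\ref{t:lower}(ii)]
Let $m$ be the largest integer with $N^2\le k$.
For link $(a,j)$ let $s=\lfloor2k/j\rfloor\ge2$. Since $j^2\le k$, we have
\begin{equation}\label{e:s}
j/2\le k/s\le j/2+1 .
\end{equation}
Subdivide the link into a path $u_0,\ldots,u_s$, and call the nodes of the subdivided tree {\bf hubs}.
For $1\le i<s$ add a new node $z_i$ and two hyperedges $\{u_{i-1},u_i,z_i\}$ and $\{u_i,u_{i+1},z_i\}$, each of cost $2/s$.
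These hyperedges form the {\bf chain} of the link.
The instance consists of all chains and all triples.
The cost of a triple is the number of links whose cuts it crosses, and we charge one unit to each such link.

Let $h=k-j/2$.
Assign $h(s-i)/(s-1)$ to $\{u_{i-1},u_i,z_i\}$, assign $hi/(s-1)$ to $\{u_i,u_{i+1},z_i\}$, and assign $1/2$ to every triple.
The hyperedges that contain two given consecutive hubs have total value $h\ge k/2$.
Those that contain $z_i$ have total value $hs/(s-1)$, which is at least $k$ by (\ref{e:s}).
Consider a cut.
If it is crossed by two or more edges of the subdivided tree, its value is at least $k$.
If it is crossed by exactly one, its value is at least $h+j/2=k$.
If all hubs are on one side, then some $z_i$ is on the other side, and the value is again at least $k$.
So this LP solution is feasible.
It pays $2k-j/2$ for link $(a,j)$, and at most $6Nk$ in total.

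Now take an integral solution.
For a word whose triple is bought $q$ times, let $\psi=2q-1$.
Then $p=(j+P_a(j))/2$ copies of triples cross the cut of link $(a,j)$.
Let $b$ be the number of copies bought from its chain.
The $s-1$ cuts $\{z_i\}$ give $b\ge(s-1)k$.
The $s$ cuts between consecutive hubs, with each $z_i$ placed on the side of $u_i$, give $b\ge s(k-p)$.
By (\ref{e:s}), the cost charged to the link is
\[
\frac{2b}{s}+p\ \ge\ 2k+p-2\min\{p,k/s\}\ \ge\ \Big(2k-\frac j2\Big)+\Big|p-\frac j2\Big|-2 .
\]
Here $|p-j/2|=|P_a(j)|/2$.
By Lemma~\ref{l:perm}(ii), the integral solution costs at least $N\sqrt m/348-6N$ more than the LP solution.
Since $m=\Theta(\log k)$, the integrality gap is $1+\Omega(\sqrt{\log k}/k)$ for large $k$.
\end{proof}

\end{document}
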